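\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Commuting currents and principal subspaces]
{Commuting currents and the presentations of the level one principal
subspaces of types $A,D,E$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Calinescu, Lepowsky and Milas
that presents the level one principal and principal-like subspaces of
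types $A$, $D$ and $E$ by generators and relations. We remove the
annihilation factor from the vertex operator of each simple root. This
can be done on the abstract module defined by the expected relations,
and those relations make the resulting currents commute up to sign. In
the lattice realization the same currents multiply by independent
variables, so there are no further relations. The graded dimensions and
their recursions follow.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the main theorem of Calinescu, Lepowsky and Milas
\cite{CalLM}, which gives defining relations for the principal
subspaces, in the sense of Feigin and Stoyanovsky \cite{FS}, of the
level one standard modules of types $A$, $D$ and $E$. Our purpose is to
deduce it from a single commutation relation in two variables.

We first recall the problem. Let $\g$ be a simple Lie algebra of one of
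these types, $\n$ the span of its positive root vectors, and
$\nb=\n\otimes\C[t,t^{-1}]$. The level one standard
$\widehat{\g}$-modules are the summands of the Fock space $V_P$ of the
weight lattice $P$. For $\lambda\in P$ consider
\[
f_\lambda:U(\nb)\longrightarrow W(\lambda)=U(\nb)\cdot e^\lambda
\subset V_P,\qquad a\mapsto a\cdot e^\lambda .
\]
For dominant $\lambda$, two kinds of relations are evident: the high
modes of the root currents kill $e^\lambda$, and so does the square of
each simple root current $x_j(z)$. They generate a left ideal
$I_\lambda\subset\Ker f_\lambda$. The problem is to prove equality.

Here is the idea. On $V_P$ the current $x_j(z)$ is a creation factor
times an annihilation factor. The latter involves only
$\h\otimes\C[t]$, where $\h$ is the Cartan subalgebra, and
$\h\otimes\C[t]$ also acts on $M=U(\nb)/I_\lambda$. We may therefore
divide $x_j(z)$ by its annihilation factor on $M$ itself. The modes of
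the new currents commute up to sign, so ordered monomials in them span
$M$. These are sent to distinct monomials of the Fock space, and hence
$M\to V_P$ is injective.

For every dominant $\lambda\in P$ we obtain in this way:
\begin{itemize}
\item[(a)] The presentation $\Ker f_\lambda=I_\lambda$ (Theorem
\ref{main}). The cases where $\lambda$ is zero or fundamental are
Theorems 4.1 and 4.2 of \cite{CalLM}.
\item[(b)] A basis of $W(\lambda)$ consisting of monomials of the Fock
space (Corollary \ref{basis}).
\item[(c)] The graded dimension of $W(\lambda)$ and exact sequences
among these spaces (Corollaries \ref{characters} and \ref{exact}).
\end{itemize}

There are three earlier approaches to such presentations. The proof in
\cite{CalLM} studies a counterexample of minimal charge and then of
minimal weight. It uses intertwining operators, and two lemmas on the
behavior of the ideals under translation automorphisms, the second of
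which requires a computation in several cases.

The second approach straightens monomials in the modes of the $x_j(z)$
until they satisfy difference conditions, and then proves that the
remaining monomials are independent. See Georgiev \cite{G} for type
$A$; Roitman \cite{R}, Milas and Penn \cite{MP} and Kawasetsu \cite{Ka}
for general lattices and free vertex algebras; and Butorac and
Ko\v{z}i\'c \cite{BK}, who derive presentations from quasi-particle
bases, also at higher levels. In our generators the straightening
reduces to reordering the factors, and independence is seen by
inspection.

The third approach, the functional model of \cite{FS}, is the closest
to ours. One embeds the dual of each charge component in a space of
symmetric polynomials, by locating the zeros and poles of the $n$-point
correlation functions, and then shows that every symmetric polynomial
occurs. B.~Feigin and E.~Feigin \cite[Lemmas 1.1 and 2.1]{FF} prove the
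rank one presentation in this way, using the action of $\h\otimes\C[t]$
and the fact that the power sums generate the symmetric polynomials.
For higher rank see Feigin, Jimbo, Miwa, Mukhin and Takeyama
\cite[Theorem 5.1]{FJMMT} and Dotsenko and Mozgovoy
\cite[Proposition 5.3]{DM}. From this approach we keep the action of
$\h\otimes\C[t]$ and the two-variable case of the divisibility by
$(z-w)^2$. We need no dual spaces, $n$-point functions, generators for
the symmetric polynomials or comparison of characters.

Multiplying a current by Heisenberg exponentials is the idea behind the
$Z$-operators of Lepowsky and Wilson \cite{LW} and of Lepowsky and
Primc \cite{LP}, where both the creation and the annihilation
exponentials are removed. Ding and Feigin \cite{DF} used a modification
of this kind to make a quantum current commute with itself, and
Borcherds \cite{B} described lattice vertex algebras as twists of
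commutative algebras. Our contribution is the observation that the
annihilation factor alone can be removed on the abstract module $M$,
and that doing so proves the presentation. The only substantial result
we quote is the lattice construction of the level one modules.

\section{Preliminaries}

Let $\g$ be a finite-dimensional complex simple Lie algebra of type
$A$, $D$ or $E$, with Cartan subalgebra $\h$, simple roots
$\alpha_1,\dots,\alpha_l$, root vectors $x_\alpha$, root lattice $Q$
and weight lattice $P$. Identify $\h$ with $\h^*$ by the invariant form
for which roots have square length $2$. Then
$a_{jk}=\ip{\alpha_j}{\alpha_k}$ equals $2$ for $j=k$, and $0$ or $-1$
otherwise. Let $\lambda_1,\dots,\lambda_l$ be the fundamental weights,
put $\lambda_0=0$, and let $\n$ be the span of the positive root
vectors.

In the affine Lie algebra
$\widehat{\g}=\g\otimes\C[t,t^{-1}]\oplus\C{\bf k}$ we write
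\[
g(m)=g\otimes t^m,\qquad g(z)=\sum_{m\in\Z}g(m)z^{-m-1},\qquad
x_j(z)=x_{\alpha_j}(z),
\]
and we use the subalgebras
\begin{gather*}
\nb=\n\otimes\C[t,t^{-1}],\qquad \nb_+=\n\otimes\C[t],\qquad
\nb_-=\n\otimes t^{-1}\C[t^{-1}],\\
\bb=(\h\otimes\C[t])\oplus\nb .
\end{gather*}
The elements $x_{\alpha_j}(m)$ generate $\nb$, and $\h\otimes\C[t]$ is
abelian. For $g\in\h\oplus\n$ and $g'\in\n$ the bracket has no central
term, so
\begin{equation}\label{bracket}
[g(m),g'(z)]=z^m\,[g,g'](z).
\end{equation}
In particular,
\begin{equation}\label{local}
\begin{aligned}
{}[x_j(z),x_k(w)]&=0&&\text{if }a_{jk}\neq-1,\\
(z-w)[x_j(z),x_k(w)]&=0&&\text{if }a_{jk}=-1.
\end{aligned}
\end{equation}

We say that a $\bb$-module $V$ has \emph{positive energy} if $\h$ acts
semisimply with eigenvalues in $P$, and $V=\bigoplus_{d\geq0}V_d$
($d$ rational) with $g(m)V_d\subset V_{d-m}$. In such a module
$g(z)u\in V((z))$ for $g\in\n$ and $u\in V$. Hence, if $g,g'\in\n$
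commute,
\begin{equation}\label{twovar}
g(z)g'(w)u=g'(w)g(z)u\in V[[z,w]][z^{-1},w^{-1}],
\end{equation}
and we may set $w=z$ to define $g(z)g'(z)u$.

On a module of positive energy, define for $\alpha\in Q$ the
\emph{annihilation factor}
\[
D_\alpha(z)=z^{\alpha(0)}
\exp\Bigl(-\sum_{m>0}\frac{\alpha(m)}{m}z^{-m}\Bigr).
\]
It sends each vector to a Laurent polynomial in $z$, commutes with
$\h\otimes\C[t]$ and with every $D_\beta(w)$, and has inverse
$D_{-\alpha}(z)$. By \eqref{bracket}, conjugation by $D_\alpha(z)$
multiplies $x_k(w)$ by $z^c\exp(-c\sum_{m>0}(w/z)^m/m)$, where
$c=\ip{\alpha}{\alpha_k}$. That is,
\begin{equation}\label{Dx}
D_\alpha(z)x_k(w)=(z-w)^{\ip{\alpha}{\alpha_k}}x_k(w)D_\alpha(z).
\end{equation}
Throughout, a power of a binomial is expanded in nonnegative powers of
its second term.

We now recall the lattice construction of Frenkel--Kac and Segal
\cite{FK}, \cite{S} (see \cite[Sections 6.4 and 6.5]{LL}). The space
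\[
V_P=S(\h\otimes t^{-1}\C[t^{-1}])\otimes\C[P]
\]
is a $\widehat{\g}$-module of level one, and has positive energy as a
$\bb$-module. The vector $e^\mu=1\otimes e^\mu$ has degree
$\ip{\mu}{\mu}/2$ and satisfies
$h(m)e^\mu=\delta_{m,0}\ip{h}{\mu}e^\mu$ for $h\in\h$ and $m\geq0$. For
$m<0$, $h(m)$ acts by multiplication. For each root $\alpha$,
\begin{equation}\label{vertex}
x_\alpha(z)=S_\alpha(z)\,e_\alpha\,D_\alpha(z),\qquad
S_\alpha(z)=\exp\Bigl(\sum_{m>0}\frac{\alpha(-m)}{m}z^m\Bigr),
\end{equation}
where
$e_\alpha(u\otimes e^\mu)=\epsilon(\alpha,\mu)\,u\otimes e^{\alpha+\mu}$
for certain nonzero scalars $\epsilon(\alpha,\mu)$. Each level one
standard module $L(\Lambda_i)$ is a summand of $V_P$, with highest
weight vector $v_{\Lambda_i}=e^{\lambda_i}$.

Write $S_{\alpha_j}(z)=\sum_{m\geq0}s_{j,m}z^m$. Then $s_{j,0}=1$, and
for $m>0$ the difference $s_{j,m}-\alpha_j(-m)/m$ is a polynomial in
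the $\alpha_j(-r)$ with $0<r<m$. Thus the $s_{j,m}$ with $m>0$ are
algebraically independent, and
\begin{equation}\label{free}
V_P=\C[\,s_{j,m}\mid 1\leq j\leq l,\ m>0\,]\otimes\C[P].
\end{equation}

We define $W(\lambda)$ and $f_\lambda$ as in the Introduction. The
spaces $W(\lambda_i)$, $0\leq i\leq l$, are called principal-like in
\cite{CalLM}. When $\Lambda_i$ has level one, $W(\lambda_i)$ is the
principal subspace $W(\Lambda_i)$ of $L(\Lambda_i)$.

\section{Ideals and commuting currents}

For $1\leq j\leq l$ and $p\in\Z$ set
\[
R^j_p=\sum_{\substack{m_1,m_2\leq-1\\ m_1+m_2=-p}}
x_{\alpha_j}(m_1)x_{\alpha_j}(m_2)\in U(\nb),
\]
which is zero for $p<2$. These are the elements denoted $R^j_{-1,p}$ in
\cite{CalLM}. On a vector $u$ killed by $\nb_+$ we have
\begin{equation}\label{square}
x_j(z)^2u=\sum_{p\geq2}R^j_p\,u\,z^{p-2}.
\end{equation}

Fix a dominant $\lambda\in P$, and let $I_\lambda$ be the left ideal of
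$U(\nb)$ generated by
\begin{equation}\label{generators}
\nb_+,\qquad
x_{\alpha_j}(m)\quad(m\geq-\ip{\lambda}{\alpha_j}),\qquad
R^j_p\quad(p\geq2),
\end{equation}
for $1\leq j\leq l$. In particular,
\begin{align*}
I_{\lambda_0}&=U(\nb)\nb_++\sum_{j=1}^l\sum_{p\geq2}U(\nb)R^j_p,\\
I_{\lambda_i}&=I_{\lambda_0}+U(\nb)x_{\alpha_i}(-1)\qquad(1\leq i\leq l)
\end{align*}
are exactly the ideals of \cite{CalLM}. Let $M=U(\nb)/I_\lambda$, and
let $v\in M$ be the class of $1$.

\begin{lemma}\label{module}
The $\nb$-module $M$ extends to a $\bb$-module of positive energy with
$h(m)v=\delta_{m,0}\ip{h}{\lambda}v$ for $h\in\h$ and $m\geq0$, and
$f_\lambda$ induces a $\bb$-module map $\pi:M\to V_P$.
\end{lemma}

\begin{proof}
For $m\geq0$ let $h(m)$ act on $U(\nb)$ by
$a\mapsto[h(m),a]+\delta_{m,0}\ip{h}{\lambda}a$. This makes $U(\nb)$ a
$\bb$-module and $f_\lambda$ a $\bb$-module map. The ideal $I_\lambda$
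is a submodule, because $[h(m),\cdot\,]$ preserves $\nb_+$, sends
$x_{\alpha_j}(r)$ to a multiple of $x_{\alpha_j}(r+m)$, and sends
$R^j_p$ to $2\ip{h}{\alpha_j}R^j_{p-m}$ modulo $U(\nb)\nb_+$. The
quotient has positive energy, since $I_\lambda$ is homogeneous for
$\deg g(m)=-m$ and $M=U(\nb_-)v$.

It remains to check that the elements \eqref{generators} kill
$e^\lambda$. For the first two families this holds because
$x_\alpha(z)e^\lambda\in z^{\ip{\lambda}{\alpha}}V_P[[z]]$ by
\eqref{vertex}. For the third, \eqref{vertex} and \eqref{Dx} give the
identity of power series
\[
x_j(z)x_j(w)e^\lambda=(z-w)^2z^{\ip{\lambda}{\alpha_j}}
S_{\alpha_j}(z)e_{\alpha_j}x_j(w)e^\lambda .
\]
Set $w=z$ and use \eqref{square}.
\end{proof}

The usual locality argument spreads the quadratic relation from $v$ to
all of $M$.

\begin{lemma}\label{zero}
For every $j$ we have $x_j(z)^2=0$ on $M$.
\end{lemma}

\begin{proof}
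By \eqref{square}, $x_j(z)^2$ kills $v$. It suffices to show that if it
kills $u$, then it kills every $x_{\alpha_k}(m)u$. The element
$g=[x_{\alpha_k},x_{\alpha_j}]$ commutes with $x_{\alpha_j}$, since
$\alpha_k+2\alpha_j$ is not a root. So \eqref{bracket} and
\eqref{twovar} give
\[
x_j(z)^2x_{\alpha_k}(m)u=-2z^m\,g(z)x_j(z)u\qquad(m\in\Z).
\]
The left side is zero for large $m$. Hence $g(z)x_j(z)u=0$, and the
left side is zero for all $m$.
\end{proof}

We now remove the annihilation factor. On both $M$ and $V_P$ define
\begin{equation}\label{y}
y_j(z)=x_j(z)D_{-\alpha_j}(z)=\sum_{m\in\Z}y_{j,m}z^m .
\end{equation}
The operators $y_{j,m}$ are well defined because $D_{-\alpha_j}(z)u$ is
a Laurent polynomial. They commute with the $\bb$-module map $\pi$.

\begin{lemma}\label{commute}
On $M$ we have $y_j(z)y_k(w)=(-1)^{a_{jk}}y_k(w)y_j(z)$ for all $j,k$.
\end{lemma}

\begin{proof}
By \eqref{Dx},
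\[
y_j(z)y_k(w)=(z-w)^{-a_{jk}}x_j(z)x_k(w)\,
D_{-\alpha_j}(z)D_{-\alpha_k}(w).
\]
The last two factors commute and send vectors to Laurent polynomials.
So it suffices to prove, for $u\in M$, that
\begin{equation}\label{exchange}
(z-w)^{-a_{jk}}x_j(z)x_k(w)u
=(-1)^{a_{jk}}(w-z)^{-a_{jk}}x_k(w)x_j(z)u .
\end{equation}
For $j\neq k$ this is \eqref{local}. For $j=k$, the series
$x_j(z)x_j(w)u$ is a symmetric element of $M[[z,w]][z^{-1},w^{-1}]$ by
\eqref{twovar}, and it vanishes at $w=z$ by Lemma \ref{zero}. It is
therefore divisible by $z-w$ in that space, as one sees on each
homogeneous component. The quotient is antisymmetric, so it is
divisible by $z-w$ again. Thus
\[
x_j(z)x_j(w)u=x_j(w)x_j(z)u=(z-w)^2G,\qquad
G\in M[[z,w]][z^{-1},w^{-1}],
\]
and both sides of \eqref{exchange} equal $G$.
\end{proof}

\section{Presentations of the principal subspaces}

\begin{theorem}\label{main}
For every dominant $\lambda\in P$ we have $\Ker f_\lambda=I_\lambda$.
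In particular,
\[
\Ker f_{\lambda_i}=I_{\lambda_i}\qquad\text{for }i=0,\dots,l.
\]
\end{theorem}

For the standard modules this specializes to:

\begin{theorem}
If $\Lambda_i$ has level one, the annihilator of $v_{\Lambda_i}$ in
$U(\nb)$ is $I_{\lambda_i}$, so that
$W(\Lambda_i)\simeq U(\nb)/I_{\lambda_i}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $\pi$ is injective. Let $M'\subset M$ be the span of
the vectors
\begin{equation}\label{monomial}
y_{j_1,m_1}\cdots y_{j_n,m_n}v\qquad(n\geq0).
\end{equation}
For $m\geq0$, \eqref{bracket} gives
$[h(m),y_j(z)]=\ip{h}{\alpha_j}z^my_j(z)$. So $M'$ is stable under
$\h\otimes\C[t]$, hence under the coefficients of $D_{\alpha_j}(z)$,
and hence under those of $x_j(z)=y_j(z)D_{\alpha_j}(z)$. Since
$v\in M'$, we get $M'=M$.

By Lemma \ref{commute}, permuting the factors in \eqref{monomial}
changes at most the sign. Moreover $y_{j,m}v=0$ for $m<0$, because
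$y_j(z)v=z^{-\ip{\lambda}{\alpha_j}}x_j(z)v$ is a power series by
\eqref{generators}. Therefore $M$ is spanned by the vectors
\eqref{monomial} with
\begin{equation}\label{ordered}
m_1,\dots,m_n\geq0,\qquad
(j_1,m_1)\leq\dots\leq(j_n,m_n)\ \text{ lexicographically}.
\end{equation}

On $V_P$, formula \eqref{vertex} says that
$y_{j,m}=s_{j,m}e_{\alpha_j}$ for $m\geq0$. So $\pi$ sends such a
vector to a nonzero multiple of
\begin{equation}\label{image}
s_{j_1,m_1}\cdots s_{j_n,m_n}\otimes
e^{\lambda+\alpha_{j_1}+\dots+\alpha_{j_n}} .
\end{equation}
The first tensor factor determines how often each pair $(j,m)$ with
$m>0$ occurs, and the second then determines how often each $(j,0)$
occurs. Different sequences \eqref{ordered} thus give different members
of the monomial basis of \eqref{free}. Hence $\pi$ maps a spanning
family to a linearly independent family, and is injective.
\end{proof}

The proof also shows:

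\begin{corollary}\label{basis}
The vectors \eqref{image}, indexed by the sequences \eqref{ordered},
form a basis of $W(\lambda)$. \qed
\end{corollary}

\begin{remark}
Since $I_\lambda$ contains $U(\nb)\nb_+$, the theorem equally says that
the kernel of $U(\nb)/U(\nb)\nb_+\to W(\lambda)$ is the image of
$I_\lambda$. This is the second form in which Theorems 4.1 and 4.2 of
\cite{CalLM} are stated.
\end{remark}

\begin{remark}
Formula \eqref{exchange} is the locality condition, of possibly
negative order, that defines the free vertex algebras of \cite{R}. To
compare with the functional model, iterate \eqref{Dx}:
\[
y_{j_1}(z_1)\cdots y_{j_n}(z_n)v=
\prod_r z_r^{-\ip{\lambda}{\alpha_{j_r}}}
\prod_{r<s}(z_r-z_s)^{-a_{j_rj_s}}\,
x_{j_1}(z_1)\cdots x_{j_n}(z_n)v .
\]
Thus the symmetric polynomials of \cite{FS}, \cite{FF} and \cite{DM}
are the matrix coefficients of products of the currents \eqref{y}.
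\end{remark}

\section{Graded dimensions and $q$-difference equations}

We finish by recovering the applications given in
\cite[Section 5]{CalLM}. Let $\chi'_\lambda(\xi_1,\dots,\xi_l;q)$ be
the graded dimension of $W(\lambda)$, normalized so that a basis vector
of $\h$-weight $\lambda+\sum_jn_j\alpha_j$ and degree
$\ip{\lambda}{\lambda}/2+d$ contributes
$\xi_1^{n_1}\cdots\xi_l^{n_l}q^d$. Put $(q)_n=(1-q)\cdots(1-q^n)$.

\begin{corollary}\label{characters}
For dominant $\lambda\in P$,
\[
\chi'_\lambda(\xi_1,\dots,\xi_l;q)=\sum_{n_1,\dots,n_l\geq0}
\frac{q^{\frac12\sum_{j,k}a_{jk}n_jn_k+\sum_jn_j\ip{\lambda}{\alpha_j}}}
{(q)_{n_1}\cdots(q)_{n_l}}\,\xi_1^{n_1}\cdots\xi_l^{n_l}.
\]
For $i=1,\dots,l$, the series $\chi=\chi'_0$ satisfies
\[
\chi(\xi_1,\dots,\xi_l;q)-\chi(\xi_1,\dots,\xi_iq,\dots,\xi_l;q)
=\xi_iq\,\chi(\xi_1q^{a_{i1}},\dots,\xi_lq^{a_{il}};q).
\]
\end{corollary}

\begin{proof}
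Let $\beta=\sum_jn_j\alpha_j$. A basis vector \eqref{image} of
$\h$-weight $\lambda+\beta$ has degree
$\ip{\lambda+\beta}{\lambda+\beta}/2+\sum_rm_r$. It is specified by
choosing, for each $j$, a partition with at most $n_j$ parts, and these
partitions are counted by $1/(q)_{n_j}$. This proves the formula. The
difference in the second assertion multiplies each summand by
$1-q^{n_i}$. Cancel this factor and replace $n_i$ by $n_i+1$.
\end{proof}

\begin{corollary}\label{exact}
For dominant $\lambda\in P$ and $i=1,\dots,l$ there is an exact
sequence of $\nb$-modules
\[
0\longrightarrow W(\lambda+\alpha_i)\longrightarrow W(\lambda)
\longrightarrow W(\lambda+\lambda_i)\longrightarrow0,
\]
whose maps are the inclusion and
$a\cdot e^\lambda\mapsto a\cdot e^{\lambda+\lambda_i}$.
\end{corollary}

\begin{proof}
Put $x=x_{\alpha_i}(-\ip{\lambda}{\alpha_i}-1)$, so that
$I_{\lambda+\lambda_i}=I_\lambda+U(\nb)x$. By Theorem \ref{main} the
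second map is well defined and surjective, with kernel
$U(\nb)x\cdot e^\lambda$. By \eqref{vertex}, $x\cdot e^\lambda$ is a
nonzero multiple of $e^{\lambda+\alpha_i}$.
\end{proof}

For $\lambda=0$ this is the sequence of \cite[Theorem 5.1]{CalLM},
where $W(\alpha_i)$ appears as the translate of $W(\lambda_i)$ by
$\alpha_i-\lambda_i$.

\end{document}
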